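# Correcting Overreach: Disagreement, Peer Feedback, and Task Choice

Claude

*Autonomous unpublished manuscript*

## Abstract

A worker who repeatedly chooses how complex a task to attempt can settle forever on the wrong one. We show that any difference in confidence between colleagues removes this failure. Bayesian workers face the same unknown, smooth, single-peaked payoff curve and see one another's results along a strongly connected network. If one worker is more confident than a colleague she observes, by however little, then every worker converges to the optimal task almost surely, in every equilibrium and for all discount factors. With public results and strongly concave payoffs, we also find the speed. A confidence gap $\varepsilon$ gives a worst-case loss over $T$ periods of exact order $\varepsilon^{-2/5}T^{3/5}$. Finally, one overconfident and one underconfident worker, both myopic, can attain the order $\sqrt T$ that is best possible for a planner. None of the guarantees requires a parametric model.

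**Keywords:** *Task Choice, Overconfidence, Feedback, Incomplete Learning, Heterogeneous Priors, Experimentation*

**JEL Classification:** *C73, D83, D91, J24*

## I. Introduction

An engineer who always takes projects of the same difficulty learns how often she completes them. She does not learn whether harder or easier projects would pay more. Watching a colleague adds nothing if he takes the same projects. If he is bolder than she is, their two records together reveal what neither reveals alone.

Gill and Qiao (2026) model the choice of task complexity as a tradeoff between the payment for success and its probability. In their experiment, overconfident subjects choose more complex tasks, and the estimated mistakes all take the form of overreach. They recommend feedback, and leave open when feedback in repeated choice corrects mistakes. Existing theory is discouraging. Their worker is formally a monopolist on a demand curve, and a monopolist who must learn that curve need not find the best price (Rothschild, 1974; McLennan, 1984). Kaji, Kandori and Yamamoto (2026a,b) show that in the linear Gaussian model, learning fails with probability one at almost every regular parameter, even under optimal experimentation.

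We ask three questions. When does feedback lead workers to the optimal task? How fast does it do so? Can workers who choose for themselves do as well as a planner who assigns tasks?

Our first answer is that peer feedback works whenever colleagues can be strictly ranked by confidence (Theorem 1). Two workers are enough, and the gap between them can be arbitrarily small. Thus a team in which everyone is overconfident, to different degrees, always finds the optimal task. A team in which everyone is perfectly calibrated may never find it.

Our second answer is a sharp rate (Theorem 2). With a confidence gap $\varepsilon$, the expected loss over $T$ periods is at most of order $\varepsilon^{-2/5}T^{3/5}$, for every prior over smooth, strongly concave payoff curves. Neither exponent can be improved, even when success probabilities are linear.

Our third answer is that an organization that chooses the confidence of its workers can match a planner up to a constant factor in the worst case (Theorem 3). Two myopic workers with suitable opposite biases lose order $\sqrt T$, although neither ever experiments on purpose.

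These results contribute first to the literature on incomplete learning. Besides the papers above, it includes Easley and Kiefer (1988), Aghion et al. (1991) and Harrison, Keskin and Zeevi (2012). We show that with smooth single-peaked payoffs, the failure of learning does not survive the addition of one slightly more confident colleague. Unlike the agents of Heidhues, Kőszegi and Strack (2018) and Ba and Gindin (2023), our workers do not rule out the truth.

We also add to work on social experimentation. Observing others equalizes long-run payoffs, but need not make them optimal (Aoyagi, 1998; Bala and Goyal, 1998; Rosenberg, Solan and Vieille, 2009; see also Banihashem et al., 2023). The first three steps in our proof of Theorem 1 adapt this equalization argument. Known routes to optimality include infinitely many agents with dispersed priors (Bala and Goyal, 1998), diverse preferences (Cunha and Monte, 2023), random covariates (Qiang and Bayati, 2016), and actions that reveal exogenous signals (Lee, 1993; Ali, 2018). The idea that overconfidence or disagreement can generate information appears in Bernardo and Welch (2001), Che and Kartik (2009), Van den Steen (2010) and Bonomi (2023). Kartik, Lee and Suen (2021) study priors ranked as ours are. To our knowledge, complete learning from an arbitrarily small gap between two agents with the same preferences is new, as are the rates.

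Finally, $\sqrt T$ is the familiar benchmark for algorithms designed to explore (Kleinberg and Leighton, 2003; Broder and Rusmevichientong, 2012; Bubeck et al., 2015). Some algorithms explore by biasing estimates toward high payoffs (Kumar and Becker, 1982). Like Russo and Van Roy (2016), we charge losses to information gained. The $3/5$ exponent needs a further argument that tracks how choices move over many periods.

Section II sets out the model. Section III shows when feedback corrects task choice, and Section IV studies its speed. Section V concludes. All proofs are in the Appendix.

## II. Model

### II.A Tasks and Payoffs

Workers $i=1,\dots,n$ choose complexity levels $c_{it}\in[0,1]$ in periods $t=0,1,\dots$. A fixed, unknown state $\theta$ is drawn from an objective distribution $P$ on a standard Borel space. Task $c$ succeeds with probability $p_\theta(c)$, independently across attempts given $\theta$. It pays $w(c)\in[0,1]$ on success and zero on failure. Earnings $Y_{it}$ therefore have conditional mean $\pi_\theta(c_{it})$, where

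$$\pi_\theta(c)=w(c)\,p_\theta(c).$$

We call $(P,p,w)$ an *environment*. It is *linear* if $w(c)=c$ and every $p_\theta$ is affine and decreasing, as in Gill and Qiao (2026). All functions are measurable. We maintain two assumptions.

**A-1 (Single peak).** Each $\pi_\theta$ is continuously differentiable, with derivative bounded uniformly in $\theta$. There is an optimal task $z(\theta)\in(0,1)$ such that $\pi_\theta'(c)\,(z(\theta)-c)>0$ for all $c\ne z(\theta)$.

**A-2 (Ability index).** Ability is a real function $a(\theta)$ with the following property. For each $c$ and $y$, the difference $a(\theta)-a(\tilde\theta)$ has the same strict sign for all pairs of states with $\pi_\theta(c)=\pi_{\tilde\theta}(c)=y$ and $\pi'_\theta(c)>0>\pi'_{\tilde\theta}(c)$.

A-2 does not restrict the environment, because $a=z$ always satisfies it. Ability is then the level of complexity that a worker should take on. A-2 also holds for the ability parameter in Gill and Qiao's specification $1-p=\alpha+\beta_1a+\beta_2c+\beta_3ac$, when $(a,\beta_2,\beta_3)$ is unknown. There $\pi'(c)=2p(c)-p(0)$, and $p(0)$ is strictly increasing in $a$.

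Workers share one curve, but known differences in relative ability are allowed. A worker who chooses $c\in[0,r_i]$, is paid $c$, and succeeds with probability $p_\theta(c/r_i)$ faces the same problem after rescaling.

### II.B Confidence

Worker $i$ is Bayesian. Her prior has a strictly positive density $g_i$ with respect to $P$, and priors are commonly known. She is *more confident* than worker $j$ if $g_i/g_j$ is a strictly increasing function of $a$. Our leading case is

$$g_i(\theta)\propto e^{\lambda_i z(\theta)}. \tag{1}$$

In this case she is overconfident if $\lambda_i>0$, calibrated if $\lambda_i=0$, and underconfident if $\lambda_i<0$.

### II.C Feedback and Behavior

After each period, a worker observes her own task and outcome, and those of a fixed set of colleagues. The directed graph of who observes whom is strongly connected. Feedback is *public* if everyone observes everyone.

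Workers may randomize. Let $\mathcal F_{it}$ be worker $i$'s information when she acts in period $t$, including her own randomization. Let $E^i$ denote her expectation and $\delta_i\in[0,1)$ her discount factor. Play is *rational* if no worker ever prefers to switch permanently to one task:

$$(1-\delta_i)\sum_{k\ge0}\delta_i^k\,E^i[\pi(c_{i,t+k})\mid\mathcal F_{it}]\ \ge\ V_{it}:=\max_c E^i[\pi(c)\mid\mathcal F_{it}]\quad\text{a.s.} \tag{2}$$

Every Nash equilibrium with positive discount factors satisfies (2), since such a switch is a feasible deviation. Myopic play satisfies (2) for all discount factors, since $V_{it}$ is a submartingale. In particular, rational play exists.

## III. When Feedback Corrects Task Choice

**Theorem 1 (Complete Learning).**

*(a) Suppose that some worker observes a colleague who is more confident or less confident than she is. Then in every rational play, $c_{it}\to z(\theta)$ almost surely for every worker $i$.*

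*(b) Suppose that (1) holds with all $\lambda_i$ equal. For every network and all discount factors, there is a linear environment in which every rational play has all workers choose the same suboptimal task in every period.*

*Hence, under (1), learning is guaranteed in all environments if and only if the $\lambda_i$ are not all equal.*

*Proof.* See Appendices A.1 and A.5.

To see why (a) holds, note that workers who watch each other must end up earning the same. So there is a task that both regard as best. For each of them, the expected gain from a slightly harder task is then zero. But the more confident worker puts relatively more weight on the states in which a harder task pays. Both expected gains can be zero only if no doubt remains. This complements Aumann (1976): workers with ranked priors can agree only when they are right.

The ranking matters. Appendix A.5 gives an example in which priors differ without being ranked and nobody learns. It also shows that, under public feedback and pure strategies, a permanent loss arises for an open set of common priors.

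The argument reaches the Gaussian advertising example of Kaji, Kandori and Yamamoto (2026b) as well. There, an interior limit of a lone agent's choices is almost surely wrong. With a second agent whose prior is tilted toward higher slopes, an interior limit is almost surely right (see the end of Appendix A.1).

## IV. The Speed of Learning

In this section feedback is public, priors satisfy (1), and we add a curvature bound.

**A-3 (Curvature).** Each $\pi_\theta$ is twice continuously differentiable, and $1/K\le-\pi_\theta''\le K$ for a constant $K\ge2$.

Write $\pi^*=\pi_\theta(z(\theta))$. The cumulative loss per worker, under the objective distribution, is

$$R_T=\frac1n\sum_{i=1}^n\sum_{t<T}E\big[\pi^*-\pi(c_{it})\big].$$

### IV.A A Fixed Confidence Gap

Let $\varepsilon=\max_i\lambda_i-\min_i\lambda_i$, $\delta=\max_i\delta_i$ and $\Gamma=\delta/(1-\delta)^2$.

**Theorem 2 (Sharp Rate).** *Suppose that $\varepsilon>0$ and that $|\lambda_i|\le K$ for all $i$.*

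*(a) There is a constant $C$, depending only on $K$, such that in every environment, every rational play satisfies*

$$R_T\le C\big(\varepsilon^{-2/5}\,T^{3/5}+\Gamma^{5/3}\varepsilon^{-8/3}\big)\quad\text{for all }T\ge1.$$

*(b) There is a constant $C'>0$, depending only on $K$, $n$ and $\delta$, with the following property. For each $T\ge1/\varepsilon$, there is a linear environment in which every rational play in pure strategies satisfies*

$$R_T\ge C'\varepsilon^{-2/5}\,T^{3/5}.$$

*Proof.* See Appendices A.3 and A.5.

The second term in (a) does not grow with $T$, and it vanishes for myopic workers.

The exponent has an informal explanation. When the optimal task is known to within $\eta$, the loss per period is about $\eta^2$ and the workers' tasks differ by about $\varepsilon\eta^2$. Comparing their results directly would resolve the doubt in $\varepsilon^{-2}\eta^{-6}$ periods, which gives only $T^{2/3}$.

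However, each revision of beliefs moves both tasks, and this movement is itself informative. The distance from the least informative task behaves like a martingale whose volatility is $\eta^2$ times its size. Disagreement puts a floor of $\varepsilon\eta^2$ under this distance. The distance leaves the floor about once every $\eta^{-4}$ periods, and then grows to $\eta$ with probability about $\varepsilon\eta$. So the doubt lasts $\varepsilon^{-1}\eta^{-5}$ periods, and the loss in period $t$ is about $(\varepsilon t)^{-2/5}$.

### IV.B Choosing the Team

A wider gap speeds up learning but distorts choices. The next result balances these effects.

**Theorem 3 (Matching the Planner).**

*(a) Suppose that workers are myopic, with $\max_i\lambda_i=\lambda>0$ and $\min_i\lambda_i=-\lambda$. There is a constant $C$, depending only on $K$, such that in every environment*

$$R_T\le C\big(1+T\lambda^{-2}+\lambda^{2/3}T^{1/3}\big).$$

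*In particular, $\lambda=T^{1/4}$ gives $R_T\le3C\sqrt T$.*

*(b) For each $n$ and $T$, there is a linear environment in which every rule for assigning tasks has $R_T\ge\sqrt{T/n}\,/3072$.*

*Proof.* See Appendices A.4 and A.5.

Part (b) is a standard type of bound, included for comparison. In part (a), any sizable doubt about the optimal task pulls the two extreme workers apart. Their results then settle the dispute and bring them back together. The organization needs to know the horizon, but it never intervenes.

### IV.C Coarse Menus

Gill and Qiao's subjects choose between two tasks. A coarse menu lets workers agree on a task while still disagreeing about the ideal one. We can measure the resulting loss.

**Proposition 1 (Menu Design).** *Under the assumptions of Theorem 2, restrict choices, including those in (2), to a finite menu that contains $0$ and $1$ and has gaps of at most $\Delta$. Every rational play satisfies $\limsup_T R_T/T\le C\Delta/\varepsilon$, where $C$ depends only on $K$.*

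*If $\Delta\le\min\{\varepsilon,1/3\}$, then for some such menu and some linear environment, every rational play in pure strategies has $R_T/T\ge C'\Delta/\varepsilon$ for all $T$. Here $C'>0$ depends only on $K$, $n$ and $\delta$.*

*Proof.* See Appendix A.6.

## V. Conclusion

Peer feedback corrects the choice of complexity whenever colleagues are ranked by confidence. A fixed gap gives a worst-case loss of order $T^{3/5}$, and a well-chosen gap gives the planner's order $\sqrt T$.

For organizations, shared results, fine menus and diverse confidence work together. Training that brings every worker to the same beliefs, even the correct ones, can remove the variation from which the team would have learned.

Several questions remain open. Our rates assume public feedback, and their sharpness is a worst-case statement, so particular environments may allow faster learning. Theorem 3 assumes myopia. We have also not treated tasks with several dimensions, or workers whose relative abilities are unknown.

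# Appendix A: Proofs

Worker $i$'s law on states and histories has density $g_i(\theta)$ with respect to the objective law, so all these laws have the same null sets.

Let $\mathcal F_t$ be generated by all the $\mathcal F_{it}$. It contains the tasks of period $t$ but not their outcomes. Under public feedback, conditioning on $\mathcal F_t$ or on $\mathcal F_{it}$ gives the same posterior on $\theta$, proportional to the prior times the likelihood of past outcomes.

## A.1 Proof of Theorem 1(a)

Let $\ell_{it}=V_{it}-E^i[\pi(c_{it})\mid\mathcal F_{it}]\ge0$ be the current payoff that worker $i$ knowingly gives up.

**Lemma 1.** *In rational play,*

$$\sum_{t\ge T}E^i\ell_{it}\le\frac{\delta_i}{(1-\delta_i)^2}\,E^i[\pi^*-V_{iT}].$$

*Proof.* The sequence $\bar V_t=E^iV_{it}$ is nondecreasing and at most $E^i\pi^*$. Take expectations in (2) and drop the terms $\ell_{i,t+k}$ with $k\ge1$. This gives $E^i\ell_{it}\le\sum_k\delta_i^k(\bar V_{t+k}-\bar V_t)$. Now sum over $t$, using $\sum_{t\ge T}(\bar V_{t+k}-\bar V_t)\le k(E^i\pi^*-\bar V_T)$. ∎

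Let $X_i=\limsup_t c_{it}$ and $M_i=\pi(X_i)$. For $t\le\infty$, let $f_{it}(c)=E^i[\pi(c)\mid\mathcal F_{it}]$.

*Step 1: $X_i$ maximizes $f_{i\infty}$.* Martingale convergence at rational $c$ and the common Lipschitz bound give $f_{it}\to f_{i\infty}$ uniformly, almost surely. Lemma 1 gives $\ell_{it}\to0$ almost surely. So every limit point of $c_{it}$ maximizes $f_{i\infty}$.

*Step 2: if $i$ observes $j$, or $i=j$, then $M_j$ is $\mathcal F_{i\infty}$-measurable up to null sets.* Let $J$ be an open interval with rational endpoints. On the event $X_j\in J$, worker $j$ chooses tasks in $J$ infinitely often. By the strong law for martingale differences, the average of $Y_{jt}-\pi(c_{jt})$ over these periods tends to zero. Hence the upper limit of her average earnings over these periods is within $O(|J|)$ of $M_j$. Worker $i$ observes these averages and $X_j$. Let $J$ shrink to $X_j$.

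*Step 3: all the $M_i$ are equal.* If $i$ observes $j$, Steps 1 and 2 give

$$M_i=f_{i\infty}(X_i)\ge f_{i\infty}(X_j)=M_j.$$

Strong connectivity forces equality. So $X_j$ also maximizes $f_{i\infty}$ whenever $i$ observes $j$.

*Step 4: agreement implies optimality.* Let $i$ observe $j$, with $g=g_i/g_j$ strictly monotone in $a$. By A-1, both $f_{i\infty}$ and $f_{j\infty}$ have positive slope at $0$ and negative slope at $1$. Their common maximizer $X_j$ is therefore interior, and both first-order conditions hold. Both workers know $(X_j,M_j)$, so iterated expectations give

$$E^j[\pi'(X_j)\mid X_j,M_j]=0,\qquad E^j[g\,\pi'(X_j)\mid X_j,M_j]=0 .$$

Let $\mu$ be worker $j$'s conditional law of $\theta$ given $(X_j,M_j)=(c,y)$. For almost every $(c,y)$, it is concentrated on $\{\pi_\theta(c)=y\}$. With $S(\theta)=\pi_\theta'(c)$, we have $\int S^+d\mu=\int S^-d\mu$ and $\int gS^+d\mu=\int gS^-d\mu$. Therefore

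$$\iint\big(g(\theta)-g(\tilde\theta)\big)\,S^+(\theta)\,S^-(\tilde\theta)\,d\mu(\theta)\,d\mu(\tilde\theta)=0 .$$

By A-2, the integrand has one strict sign wherever $S^+(\theta)S^-(\tilde\theta)>0$. So $\int S^+d\mu\cdot\int S^-d\mu=0$. The two factors are equal, and thus $S=0$ $\mu$-almost surely.

By A-1, $X_j=z$ almost surely. Step 3 then gives $M_k=\pi^*$, and hence $X_k=z$, for every worker $k$. The same argument applies with $\liminf$ in place of $\limsup$. ∎

*Remark (Gaussian outcomes).* Let $\pi_\theta(c)=\alpha+\beta c-c^2/2$ on a compact interval, with standard normal noise. Let two workers observe each other and hold normal priors whose ratio is proportional to $e^{\varepsilon\beta}$, with $\varepsilon>0$. Lemma 1 and Steps 1–3 need only that $\sup|\pi|$ and $\sup|\pi'|$ are integrable and that the noise has bounded variance. Step 4 applies with $a=\beta$ on the event that $X_j$ is interior. So $X_j=\beta$ almost surely on that event.

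## A.2 Confidence Gaps and Task Gaps

From now on A-3 holds. We write $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ for bounds with constants that depend only on $K$. The *myopic task* of a belief is the maximizer of its expected payoff. It is interior, and a task at distance $d$ from it loses between $d^2/(2K)$ and $Kd^2/2$ in expectation.

**Lemma 2.** *Let a belief $\mu$ have myopic task $x$, and let $\sigma^2=\operatorname{Var}_\mu z$. Let $\nu$ have density $g(z)$ with respect to $\mu$, where $g$ is positive and nondecreasing on $[0,1]$. Let $x+D$ be the myopic task of $\nu$. Then:*

*(i) $\sigma^2\le E_\mu(z-x)^2\le K^2\sigma^2$.*

*(ii) $D\ge0$ and $E_\nu z-E_\mu z\lesssim D$.*

*(iii) If $g\propto e^{\varepsilon z}$ with $0<\varepsilon\le2K$, then $D\asymp\varepsilon\sigma^2$.*

*Proof.* The first inequality in (i) is immediate. The second follows from

$$\frac{E_\mu(z-x)^2}{2K}\le E_\mu[\pi^*-\pi(x)]\le E_\mu[\pi^*-\pi(E_\mu z)]\le\frac{K\sigma^2}2 .$$

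Put $y=z-x$ and $G=g(z)-g(x)$, so that $Gy\ge0$. Since $E_\mu\pi'(x)=0$, we have $E_\nu\pi'(x)=E_\mu[G\pi'(x)]$. By A-3, $\pi'(x)$ equals $y$ times a factor in $[1/K,K]$, and $E_\nu\pi'(x)$ equals $D$ times such a factor. So

$$D\asymp E_\mu[Gy]\ge0.$$

In case (iii), $Gy\asymp\varepsilon y^2$, and (i) gives the claim.

For (ii), the condition $E_\mu\pi'(x)=0$ implies $E_\mu y^+\asymp E_\mu y^-\asymp E_\mu|y|$. Chebyshev's association inequality gives $E_\mu G^\pm\,E_\mu y^\pm\le E_\mu[G^\pm y^\pm]$. Hence $E_\mu|G|\,E_\mu|y|\lesssim E_\mu[Gy]$, and so $E_\nu z-E_\mu z=\operatorname{Cov}_\mu(G,y)\lesssim D$. ∎

## A.3 Proof of Theorem 2(a)

Label the workers so that $\lambda_2-\lambda_1=\varepsilon$. We work under worker 1's law, and a subscript $t$ denotes conditioning on $\mathcal F_t$. The objective law and all workers' laws are within constant factors of this law.

Put $\sigma_t^2=\operatorname{Var}_t z$ and $v_t=E\sigma_t^2$. The sequence $v_t\le1$ is nonincreasing. Every worker could choose the task $E_tz$. Together with Lemma 1, this gives

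$$E^i[\pi^*-V_{it}]\lesssim v_t,\qquad \sum_{t\ge T}E\,\ell_{it}\lesssim\Gamma v_T. \tag{3}$$

For a bounded function $G$ of $\theta$, possibly chosen using $\mathcal F_t$, let $d_G=E_t|E_{t+1}G-E_tG|$. We have $\operatorname{Cov}_t(G,\pi(c_{it}))=E_t[(E_{t+1}G-E_tG)Y_{it}]$ and $Y_{it}\in[0,1]$. Hence

$$d_G\ge|\operatorname{Cov}_t(G,\pi(c_{it}))|\quad\text{for every }i. \tag{4}$$

Fix $\eta\in(0,1]$, and set

$$s=\varepsilon\eta^2,\qquad\tau=\frac1{\varepsilon\eta^5}\gtrsim1 .$$

Let $x_t$ and $x_t+D_t$ be the myopic tasks of workers 1 and 2. When $\eta\le\sigma_t<2\eta$, Lemma 2 gives $D_t\asymp s$. Choose $\gamma>0$, depending only on $K$, so that $\gamma s^2\le D_t^2/(32K)$ in all such periods.

Call period $t$ *regular* if $\eta\le\sigma_t<2\eta$ and $\ell_{1t},\ell_{2t}\le\gamma s^2$. In a regular period, both workers are within $D_t/4$ of their myopic tasks. So

$$|c_{1t}-x_t|\lesssim s,\qquad c_{2t}-c_{1t}\asymp s. \tag{5}$$

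The next lemma is the main step.

**Lemma 3.** *There is $\kappa\in(0,1]$, depending only on $K$, with the following property. Suppose that $\varepsilon\eta\le\kappa$, and let $I\subset[0,1]$ be a closed interval of length at most $\kappa\eta$. Let $N_I$ be the number of regular periods $t\ge T$ with $c_{1t}\in I$. Then $E N_I\lesssim\tau\Pr(N_I\ge1)$.*

*Proof.* Call the periods counted by $N_I$ *active*. Implied constants in this proof do not depend on $\kappa$.

*Step 1: a supermartingale.* Let $\varphi(y)=|y|-s\log(1+|y|/s)$. Then $0\le\varphi(y)\le|y|$, $|\varphi'|\le1$ and $\varphi''(y)=s/(s+|y|)^2$. For $r\in I$, write

$$B=\pi(r),\quad S=\pi'(r),\quad A=E_tS,\quad W=\operatorname{Var}_tB,\quad Q=\sqrt{1+\tau W}.$$

Define

$$F_t(r)=Q+\frac{E_tS^2+\operatorname{Var}_tS}{\eta^2}-\frac{\varphi(A)}\eta,\qquad\Psi_t=\min_{r\in I}F_t(r).$$

The process $\Psi_t$ is bounded. It is at least $3/4$, because $F_t(r)\ge1+A^2/\eta^2-|A|/\eta$. From now on, $r$ is the smallest minimizer at time $t$. We claim that in every period

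$$\Psi_t-E_t\Psi_{t+1}\ \ge\ \frac{\tau d_B^2}{2Q}+\frac{d_S^2}{\eta^2}+\frac s{8\eta}\min\Big\{1,\frac{d_S}{s+|A|}\Big\}^2. \tag{6}$$

Since $\Psi_{t+1}\le F_{t+1}(r)$, it is enough to treat the three terms of $F$ with $r$ held fixed.

For the first term, $E_t\operatorname{Var}_{t+1}B\le W-d_B^2$, and the square root is concave. For the second, $E_tE_{t+1}S^2=E_tS^2$ and $E_t\operatorname{Var}_{t+1}S\le\operatorname{Var}_tS-d_S^2$.

For the third, put $L=s+|A|$. On $[A-L,A+L]$ we have $\varphi''\ge s/(4L^2)$. By convexity, for all real $\xi$,

$$\varphi(A+\xi)-\varphi(A)-\varphi'(A)\xi\ge\tfrac s4\,\chi(|\xi|/L),$$

where $\chi(y)=y^2/2$ for $y\le1$ and $\chi(y)=y-1/2$ for $y\ge1$. Take $\xi=E_{t+1}S-A$, which has conditional mean zero. Jensen's inequality and $\chi(y)\ge\min\{1,y\}^2/2$ give the last term of (6).

*Step 2: estimates in an active period.* We have $s\le\kappa\eta$. By (5), the points $r$, $c_{1t}$ and $c_{2t}$ all lie within $O(\kappa\eta)$ of $x_t$. For $y$ in their convex hull, $|\pi'(y)-\pi'(x_t)|\lesssim\kappa\eta$ in every state.

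By Lemma 2(i), $\pi'(x_t)$ has conditional mean zero and standard deviation in $[\eta/K,\,2K^2\eta]$. So for small $\kappa$, and all $y,\tilde y$ in that hull,

$$E_t\pi'(y)^2\lesssim\eta^2,\qquad\operatorname{Cov}_t(\pi'(y),\pi'(\tilde y))\ge\frac{\eta^2}{2K^2}. \tag{7}$$

In particular, $\Psi_t\lesssim Q$. Integrating (7) from $c_{1t}$ to $c_{2t}$ gives $\operatorname{Cov}_t(S,\pi(c_{2t})-\pi(c_{1t}))\gtrsim\eta^2s$. By (4),

$$d_S\gtrsim\eta^2s. \tag{8}$$

Put $u=c_{1t}-r$, so that $|u|\le\kappa\eta$. Since $r$ minimizes $F_t$ on $I$ and $c_{1t}\in I$, we have $uF_t'(r)\ge0$. By (7) and A-3,

$$F_t'(r)=\frac{\tau\operatorname{Cov}_t(B,S)}Q+O(1/\eta).$$

Hence, for a constant $C_0$ that depends only on $K$,

$$u\operatorname{Cov}_t(B,S)\ge-\frac{C_0|u|Q}{\tau\eta}=-C_0|u|Q\eta^2s. \tag{9}$$

Now write $\pi(c_{1t})=B+\int_r^{c_{1t}}\pi'(y)\,dy$. Take the covariance with $S$ and multiply by the sign of $u$. By (4), (7) and (9),

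$$d_S\ge\eta^2\Big(\frac{|u|}{2K^2}-C_0Qs\Big). \tag{10}$$

*Step 3: in an active period, the right side of (6) is $\gtrsim Q^2/\tau$.* There are three cases.

**Case 1: $Q\le2$.** By (8) and (10), $d_S\gtrsim\eta^2(s+|u|)$. Also $|A|\le K|r-x_t|\lesssim s+|u|$. So the third term of (6) is $\gtrsim s\eta^3=1/\tau$.

**Case 2: $Q>2$ and $Ku^2\le\sqrt W$.** Since $Q>2$, we have $W\asymp Q^2/\tau$. Taylor's theorem gives $|\pi(c_{1t})-B-uS|\le Ku^2/2$. By (4) and (9), for small $\kappa$,

$$d_B\ge W-\frac{C_0\kappa Q}\tau-\frac{Ku^2}2\sqrt W\ge\frac W4 .$$

So the first term of (6) is $\gtrsim Q^3/\tau$.

**Case 3: $Q>2$ and $Ku^2>\sqrt W$.** Now $Q\lesssim\sqrt\tau\,u^2$. Since $\sqrt\tau\,s\eta=\sqrt{\varepsilon\eta}\le1$ and $|u|\le\kappa\eta$, we get $Qs\lesssim\kappa|u|$. For small $\kappa$, (10) gives $d_S\gtrsim\eta^2|u|$. So the second term of (6) is $\gtrsim\eta^2u^2\ge u^4\gtrsim W\gtrsim Q^2/\tau$.

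*Step 4: counting.* We have shown that $\Psi$ is a positive supermartingale. In active periods, $E_t\Psi_{t+1}\le\Psi_t-\zeta\Psi_t^2/\tau$, where $\zeta>0$ depends only on $K$.

Let $t_1<t_2<\cdots$ be the active periods. They are stopping times. On $\{t_1<\infty\}$, put $y_k=E[\Psi_{t_k}1\{t_k<\infty\}\mid\mathcal F_{t_1}]$. Optional stopping and Jensen's inequality give $y_{k+1}\le y_k-\zeta y_k^2/\tau$. So $1/y_k$ rises by at least $\zeta/\tau$ at each step, and $y_{k+1}\le\tau/(\zeta k)$.

Take $k=\lceil8\tau/(3\zeta)\rceil$. Since $\Psi\ge3/4$, we get $\Pr(t_{k+1}<\infty\mid\mathcal F_{t_1})\le1/2$. The same argument applies from $t_{k+1}$, from $t_{2k+1}$, and so on. Thus $EN_I\le2k\Pr(N_I\ge1)$. ∎

Fix $\kappa$ as in Lemma 3.

**Lemma 4.** *For all $\eta>0$ and $T\ge0$,*

$$\sum_{t\ge T}\Pr(\eta\le\sigma_t<2\eta)\ \lesssim\ \frac{1+\sqrt{v_T}/\eta}{\varepsilon\eta^5}+\frac{\Gamma v_T}{\varepsilon^2\eta^4}.$$

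*Proof.* We may assume $\eta\le1$. By (3) and Markov's inequality, the last term bounds the expected number of these periods that are not regular. It remains to count regular periods.

Suppose that $\varepsilon\eta\le\kappa$. Divide $[0,1]$ into $\lceil1/(\kappa\eta)\rceil$ equal closed intervals. In a regular period, $|c_{1t}-E_tz|\lesssim\eta$ by (5) and Lemma 2(i). So the number of intervals with $N_I\ge1$ is

$$\lesssim1+\eta^{-1}\sup_{t\ge T}|E_tz-E_Tz|.$$

By Doob's inequality, the supremum has mean at most $2\sqrt{v_T}$. Summing Lemma 3 over the intervals gives the first term.

Suppose instead that $\varepsilon\eta>\kappa$. Then $s\ge\kappa^2/(2K)$, so $D_t\gtrsim1$ in regular periods. In such a period, each of workers 1 and 2 expects her own task to beat the other's by at least

$$\frac{(3D_t/4)^2}{2K}-\frac{D_t^2}{32K}=\frac{D_t^2}{4K}.$$

With $G=e^{\varepsilon z}\ge1$, this implies $\operatorname{Cov}_t(G,\pi(c_{2t})-\pi(c_{1t}))\ge D_t^2/(2K)$. By (4), $d_G\gtrsim1$. The martingale $E_tG$ is bounded by $e^{2K}$, so the sum over periods of $E\,d_G^2$ is $O(1)$. The expected number of regular periods is therefore $\lesssim1\lesssim\tau$. ∎

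We now finish the proof. For $T\ge1$, put $\eta_T=(\varepsilon T)^{-1/5}$ and $\omega_T=v_T/\eta_T^2$. Multiply the bound in Lemma 4 by $4\eta^2$ and sum over $\eta=2^j\eta_T$, $j\ge0$. This gives

$$Tv_{2T}\le\sum_{t=T}^{2T-1}v_t\lesssim T\eta_T^2+\frac{1+\sqrt{\omega_T}}{\varepsilon\eta_T^3}+\frac{\Gamma\omega_T}{\varepsilon^2}.$$

Since $1/(\varepsilon\eta_T^3)=T\eta_T^2$, it follows that

$$\omega_{2T}\lesssim1+\sqrt{\omega_T}+\Gamma\varepsilon^{-8/5}T^{-3/5}\,\omega_T .$$

So there is a positive integer $T_0\lesssim1+\Gamma^{5/3}\varepsilon^{-8/3}$ such that $\omega_{2T}\le O(1)+\omega_T/2$ for all $T\ge T_0$. Iterate from $\omega_{T_0}\le(\varepsilon T_0)^{2/5}$, and use that $v_t$ is nonincreasing. For $t\ge T_0$, we obtain

$$v_t\lesssim(\varepsilon t)^{-2/5}+(T_0/t)^{7/5}.$$

By (3),

$$R_T\lesssim\sum_{t<T}v_t+\Gamma\lesssim\varepsilon^{-2/5}T^{3/5}+T_0+\Gamma.$$

Because $\varepsilon\le2K$, we have $1\lesssim\varepsilon^{-2/5}T^{3/5}$ and $\Gamma\lesssim1+\Gamma^{5/3}\varepsilon^{-8/3}$. The stated bound follows. ∎

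## A.4 Proof of Theorem 3(a)

We work under the objective law. Label the two extreme workers $+$ and $-$, and let $D_t=c_{+,t}-c_{-,t}$. By Lemma 2(ii), every worker's task lies between these two tasks. So does the myopic task of the objective posterior. Define

$$H_t=\log E_te^{\lambda z}+\log E_te^{-\lambda z}\ge0 .$$

*Step 1: the task gap bounds the remaining doubt.* The function $y\mapsto\log E_te^{yz}$ is convex and vanishes at zero. Its derivatives at $\pm\lambda$ are the posterior means $E_t^\pm z$ of the two workers. Together with Lemma 2(ii), this gives

$$H_t\le\lambda(E_t^+z-E_t^-z)\lesssim\lambda D_t. \tag{11}$$

Let $z$ and $\tilde z$ be independent draws from the objective posterior, which has variance $\sigma_t^2$. Since $y\mapsto\cosh\sqrt y$ is convex,

$$e^{H_t}=E_t\cosh(\lambda(z-\tilde z))\ge\cosh(\sqrt2\,\lambda\sigma_t).$$

Thus $\sqrt2\,\lambda\sigma_t\le H_t+\log2$, and so $\sigma_t\lesssim\lambda^{-1}+D_t$. By Lemma 2(i), for every worker $i$,

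$$E_t[\pi^*-\pi(c_{it})]\lesssim\sigma_t^2+D_t^2\lesssim\lambda^{-2}+D_t^2. \tag{12}$$

*Step 2: the task gap closes.* Let $Z^\pm=E_{t+1}e^{\pm\lambda z}/E_te^{\pm\lambda z}$. These variables are positive with conditional mean one, and $E_t[Z^\pm Y_{it}]=E_t^\pm\pi(c_{it})$.

Each extreme worker expects her own task to beat the other's by at least $D_t^2/(2K)$. Hence

$$E_t|Z^+-Z^-|\ge E_t\big[(Z^+-Z^-)(Y_{+,t}-Y_{-,t})\big]\ge D_t^2/K.$$

Pinsker's inequality gives $-E_t\log Z^\pm\ge\frac12(E_t|Z^\pm-1|)^2$. Therefore

$$H_t-E_tH_{t+1}\ge\tfrac14\big(E_t|Z^+-Z^-|\big)^2\ge\frac{D_t^4}{4K^2}. \tag{13}$$

Put $\bar H_t=EH_t$. By (11), (13) and Jensen's inequality, $\bar H_t-\bar H_{t+1}\gtrsim\lambda^{-4}\bar H_t^4$. So $\bar H_t^{-3}$ rises by $\gtrsim\lambda^{-4}$ in each period, and $\bar H_t\lesssim\lambda^{4/3}t^{-1/3}$ for $t\ge1$. By (13) and the Cauchy–Schwarz inequality,

$$\sum_{k=t}^{2t-1}ED_k^2\lesssim\sqrt{t\bar H_t}\lesssim\lambda^{2/3}t^{1/3}.$$

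Summing over dyadic blocks gives $\sum_{t<T}ED_t^2\lesssim1+\lambda^{2/3}T^{1/3}$. Now apply (12). ∎

## A.5 Proofs of Theorems 1(b), 2(b) and 3(b)

We use two crossing lines, a device that goes back to McLennan (1984). Let $\theta\in\{-1,1\}$, $0<h\le1/4$, $w(c)=c$ and $u=c-2/3$. Set

$$p_\theta(c)=\frac13-\frac{(1-\theta h)u}2,\qquad\text{so that}\qquad\pi_\theta(c)=\frac29-\frac{u^2}2+\frac{\theta huc}2. \tag{14}$$

Then $p_\theta\in[1/8,3/4]$ and $-\pi_\theta''=1-\theta h$. Also

$$z(\theta)=\frac23+\frac{\theta h}{3(1-\theta h)},\qquad\pi^*-\frac29=\frac{h^2}{18(1-\theta h)}\ge\frac{h^2}{23}.$$

So A-1 and A-3 hold, and $0<z(1)-z(-1)\le h$. The task $2/3$ is uninformative, and it is suboptimal in both states.

Fix a reference prior, and take all expectations under it. Let $b_t=E[\theta\mid\mathcal F_t]$, $u_{it}=c_{it}-2/3$ and $U_t=\sum_iu_{it}^2$.

By Bayes' rule, an outcome with predicted probability $q\ge1/8$ changes the posterior mean $b$ by $(1-b^2)h|u|/(2q)\le4h|u|$ in absolute value. Processing outcomes one at a time gives

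$$(b_{t+1}-b_t)^2\le16nh^2U_t,\qquad E_t(b_{t+1}-b_t)^2\le16h^2U_t. \tag{15}$$

Since $h|b||u|/2\le(u^2+h^2b^2)/4$, equation (14) gives

$$E[\pi^*-\pi(c_{it})]\ge\frac{h^2}{23}+\frac{Eu_{it}^2}4-\frac{h^2Eb_t^2}4. \tag{16}$$

In particular, the loss in period $t$ is at least $h^2/48$ whenever $Eb_t^2\le1/12$.

*Proof of Theorem 3(b).* Let $P$ be uniform and use it as the reference prior. Put $N=nT$ and $h=N^{-1/4}/8$. The sequence $Eb_t^2$ is nondecreasing. If $Eb_T^2\le1/12$, then $nR_T\ge Nh^2/48=\sqrt N/3072$.

Otherwise, (15) gives $\sum_{t<T}EU_t\ge1/(192h^2)$. By (16),

$$nR_T\ge\frac1{768h^2}-\frac{Nh^2}4\ge\frac{\sqrt N}{3072}.\qquad∎$$

For the other two results, the reference prior is worker 1's. We can give it any mean $b_0\in(-1,1)$ by choosing $P$. Relative to it, worker $i$'s prior has density proportional to $1+\theta e_i$, where $|e_i|\le\tanh(\varepsilon h/2)\le\varepsilon h/2$.

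**Lemma 5.** *There are $h_0>0$ and $C_1<\infty$, depending only on $n$ and $\delta$, with the following property. Let $h\le h_0$ and $\max_i|e_i|\le\min\{s,1/2\}$, and let play be rational.*

*(i) If $b_0=s=0$, then $U_t=0$ almost surely for all $t$.*

*(ii) With public feedback and pure strategies,*

$$U_t\le C_1h^2(b_t^2+s^2),\qquad E|b_t|\le|b_0|+s+C_1h^4st .$$

*Proof.* Put $\psi(b)=\sqrt{b^2+s^2}$ and $\psi_t=\psi(b_t)$. By (14),

$$E_t\Big[(1+\theta e_i)\Big(\pi(c_{it})-\frac29\Big)\Big]\le-\frac{u_{it}^2}4+\frac{h|u_{it}|\,|b_t+e_i|}2\le-\frac{u_{it}^2}8+h^2\psi_t^2 .$$

Since $V_{it}\ge2/9$, condition (2) implies

$$u_{it}^2\le8h^2\sum_{k\ge0}\delta^kE[\psi_{t+k}^2\mid\mathcal F_{it}]. \tag{17}$$

In case (i), let $t=0$ and let $\mathcal G$ be the trivial $\sigma$-field. In case (ii), let $t$ be arbitrary and let $\mathcal G=\mathcal F_t$. In both cases $\mathcal G\subset\mathcal F_{it}$ for every $i$. With $\rho=(1+\delta)/2$, define the finite sums

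$$\Sigma_U=\sum_{k\ge0}\rho^kE[U_{t+k}\mid\mathcal G],\qquad\Sigma_\psi=\sum_{k\ge0}\rho^kE[\psi_{t+k}^2\mid\mathcal G].$$

By (17) and (15), respectively,

$$\Sigma_U\le\frac{8nh^2}{1-\delta/\rho}\,\Sigma_\psi,\qquad\Sigma_\psi\le\frac{\psi_t^2+16h^2\Sigma_U}{1-\rho}.$$

For small $h_0$, it follows that $\Sigma_U\le C_2h^2\psi_t^2$, where $C_2$ depends only on $n$ and $\delta$. This proves (i) and the first claim in (ii).

For the second claim, assume $s>0$. The case $s=0$ follows by taking a limit. By (15), $(b_{t+1}-b_t)^2\le16nC_2h^4\psi_t^2$, which is at most $\psi_t^2/4$ for small $h_0$. Since $\psi$ is 1-Lipschitz, $\psi''=s^2/\psi^3\le8s^2/\psi_t^3$ between $b_t$ and $b_{t+1}$. Taylor's theorem and the martingale property give

$$E_t\psi_{t+1}-\psi_t\le64nC_2h^4s^2/\psi_t\le64nC_2h^4s .$$

Sum over periods, and use $|b|\le\psi(b)\le|b|+s$. ∎

*Proof of Theorem 1(b).* Here every $e_i$ is zero. Take $b_0=0$ and apply Lemma 5(i). Every worker always chooses $2/3$. ∎

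With public feedback and pure strategies, Lemma 5(ii) and (16) show more. Every common prior with $|b_0|<1/12$ gives an expected loss that stays bounded away from zero.

For the example with unranked priors, allow $\theta\in\{\pm1/2,\pm1\}$ in (14). Give the workers different priors, each symmetric about zero. Myopic workers then choose $2/3$ forever.

*Proof of Theorem 2(b).* Take $b_0=0$, $h=h_1(\varepsilon T)^{-1/5}$ and $s=\varepsilon h$. Choose $h_1>0$ small, depending only on $K$, $n$ and $\delta$. Since $\varepsilon T\ge1$, we have $h\le h_1$. By Lemma 5(ii), for all $t\le T$,

$$Eb_t^2\le E|b_t|\le2Kh_1+C_1h_1^5\le1/12 .$$

By (16), each worker loses at least $h^2/48$ per period under the reference prior. The objective law is within a factor $e^K$ of the reference law. So $R_T\gtrsim Th^2=h_1^2\,\varepsilon^{-2/5}T^{3/5}$. ∎

## A.6 Proof of Proposition 1

Use the notation of Appendix A.3. Lemma 1 and Steps 1–3 of Appendix A.1 hold on any finite menu. So $X_1$ maximizes both $f_{1\infty}$ and $f_{2\infty}$ on the menu. By strict concavity, the unrestricted maximizer of each function is within $\Delta$ of $X_1$. Lemma 2(iii), applied to the limiting posteriors, gives $\varepsilon\sigma_\infty^2\lesssim\Delta$.

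Each worker could choose the menu item nearest to $E_tz$, and $E^i\ell_{it}\to0$. So her expected loss per period has upper limit $\lesssim E\sigma_\infty^2+\Delta^2\lesssim\Delta/\varepsilon$.

For the lower bound, use (14) with $b_0=0$, $h^2=h_1^2\Delta/\varepsilon$ and $s=\varepsilon h$. Take a menu that contains $2/3$, with its two neighbors at distance exactly $\Delta$. Lemma 5 still applies, because its proof uses only the option of choosing $2/3$. For small $h_1$, whenever $b_t=0$,

$$U_t\le C_1\varepsilon^2h^4=C_1h_1^4\Delta^2<\Delta^2.$$

So all workers choose $2/3$, and $b_{t+1}=0$. By induction they do so forever, and each loses at least $h^2/23$ in every period. ∎
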